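\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\avg}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Pointwise Equidistribution along Separated Sequences]{Pointwise Equidistribution along Separated Sequences on Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
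\subjclass[2020]{37A17, 37A30, 22F30}
\keywords{Pointwise Equidistribution, Sparse Equidistribution, Horocycle Flow}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an irreducible lattice in a semisimple Lie group $G$, and let $\nu$ be a smooth probability measure on an orbit of a connected subgroup in $G/\Gamma$. Let $g_n\in G$ be uniformly separated as maps on this orbit. We show that if $(g_n)_*\nu$ equidistributes at the rate of a large power of $\log n$, then $g_ny$ equidistributes for $\nu$-almost every $y$. A small power of $\log n$ does not suffice. Unlike in a theorem of Khalil, no unipotent invariance is assumed and no subsequence is taken. As a corollary, the horocycle flow on any finite volume quotient of $SL(2,\R)$ equidistributes with a power saving along any sequence of distinct integers, on almost every point of every $SO(2)$-orbit.
\end{abstract}

\maketitle

\section{Introduction}

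Equidistribution theorems in homogeneous dynamics often concern a whole measure. One has probability measures $\mu,\nu$ on a space $X$, with $\nu$ carried by a thin subset, and maps $T_n:X\to X$ for which
\begin{equation}\label{mean}
\frac1N\sum_{n=1}^N (T_n)_*\nu\longrightarrow\mu
\end{equation}
in the weak-$*$ topology. This paper is about the finer problem of deciding whether the empirical measures
\[
\lambda_N^y=\frac1N\sum_{n=1}^N\delta_{T_ny}
\]
converge to $\mu$ for $\nu$-typical $y$.

For diagonal flows much is known. Chaika and Eskin~\cite{CE} treated circles in moduli spaces of flat surfaces. Shi~\cite{Shi} and Kleinbock, Shi and Weiss~\cite{KSW} treated horospherical measures. Recent work covers curves~\cite{SW}, affine subspaces~\cite{SY} and large deviations~\cite{KiM}. There are also effective correlation estimates for diagonal translates~\cite{BG,Ou}. In these settings, two translating elements that are far apart expand some direction tangent to $\nu$ by very different amounts.

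General sequences were studied by Khalil~\cite{Kh}. His main theorem for homogeneous spaces assumes~\eqref{mean} and that the translating elements form a \emph{Ratner sequence}: for almost every $y$, all limit points of $\lambda_N^y$ are invariant under a fixed nontrivial unipotent element. It gives $\lambda_N^y\to\mu$ along a set of integers of upper density $1$ that depends on $y$. The Ratner property is verified there by an argument that needs the expansion to grow geometrically in $n$, or nearly so. For the horocycle flow this covers the times $e^{cn}$, but not the squares or the primes.

\subsection{Statement of Results}
We replace the Ratner hypothesis by a separation condition and obtain convergence along all integers. Before that, we record what soft arguments give. The upper and lower densities of $A\subseteq\N$ are the upper and lower limits of $\#(A\cap[1,N])/N$.

\begin{theorem}\label{thm:soft}
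Let $X$ be a locally compact second countable Hausdorff space, and let Borel maps $T_n$ and probability measures $\mu,\nu$ satisfy~\eqref{mean}. Let $S:X\to X$ be continuous, $\mu$-preserving and ergodic. Suppose that $T_n=S^n$, or that for $\nu$-almost every $y$ all limit points of $\lambda_N^y$ are $S$-invariant. Then
\[
\int|\lambda_N^y(f)-\mu(f)|\,d\nu(y)\longrightarrow0\qquad\text{for all }f\in C_c(X).
\]
Moreover, there is a single set $A$ of upper density $1$ along which $\lambda_N^y\to\mu$ for $\nu$-almost every $y$.
\end{theorem}

This strengthens Theorems 1.1 and 1.2 of~\cite{Kh}. The latter also assumes that all ergodic measures other than $\mu$ live on a $\sigma$-compact null set, and Khalil asks whether its hypotheses can be weakened.

\subsection{Sparse Equidistribution and Translates of Orbits}
From now on, except in \S\ref{sec:soft}, $G$ is a connected semisimple Lie group with finite center and no compact factors, $\Gamma$ is an irreducible lattice, and $\mu$ is the Haar probability measure on $X=G/\Gamma$. We write $d$ for a right-invariant Riemannian metric on $G$ and for the induced metric on $X$. Let $\norm f_\Lip$ be the larger of $\sup|f|$ and the Lipschitz constant of $f:X\to\R$. Convergence of probability measures is metrized by
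\[
D(\lambda,\lambda')=\sup\{|\lambda(f)-\lambda'(f)|:\norm f_\Lip\le1\}.
\]

Let $H<G$ be any closed connected subgroup, and let $x\in X$ be any point, with stabilizer $\Gamma_x$. Let $\nu$ be either the $H$-invariant probability measure $\mu_H$ on $Hx$, if there is one, or the image under $h\mapsto hx$ of a probability measure on $H$ with continuous density. We take $T_ny=g_ny$ with $g_n\in G$, and write $g\nu$ for $g_*\nu$.

\begin{definition}
The sequence $(g_n)$ is \textbf{separated} along $Hx$ if there are a compact set $\Omega\subset H$ and constants $\rho,n_0>0$ such that, for each $n$, at most $n_0$ indices $m$ satisfy
\[
\inf_{\gamma\in\Gamma_x}\,\sup_{h\in\Omega}\,d(g_mh\gamma,g_nh)<\rho .
\]
\end{definition}

It is enough that $\sup_{y\in\Omega x}d(g_my,g_ny)\ge\rho$ for $m\ne n$. Some such condition is needed, since repeating terms many times brings $\lambda^y_N$ close to a Dirac mass. The following is our main theorem.

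\begin{theorem}\label{thm:main}
There is $\delta=\delta(G,\Gamma,H)>0$ with the following property. Let $(g_n)$ be separated along $Hx$, and put
\[
\e_N=\frac1N+\frac1N\sum_{n=1}^N D(g_n\nu,\mu).
\]
\begin{enumerate}
\item If $\e_N\to0$, for instance if $g_n\nu\to\mu$, then $\lambda_N^y\to\mu$ in $\nu$-measure, and almost everywhere along a single set of upper density $1$.
\item If $\sum_j\e_{2^j}^{\delta}<\infty$, for instance if $D(g_n\nu,\mu)\ll(\log n)^{-2/\delta}$, then
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\delta_{g_ny}=\mu\qquad\text{for $\nu$-almost every }y.
\]
\item If $\e_N\ll N^{-c}$ with $c>0$, then $D(\lambda_N^y,\mu)\ll_yN^{-c\delta/3}$ for $\nu$-almost every $y$.
\end{enumerate}
\end{theorem}

The hypothesis $\e_N\to0$ asks that most individual translates equidistribute, which is more than~\eqref{mean}. One would like part (2) to hold with no rate at all. This is false, and the logarithmic rate is sharp up to the value of the exponent.

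\begin{theorem}\label{thm:sharp}
Let $X=SL(2,\mathbb C)/SL(2,\Z[i])$ and $H=\{\operatorname{diag}(e^{i\theta},e^{-i\theta})\}$. There are $x\in X$, $c>0$ and a Ratner sequence $(g_n)$, separated along $Hx$, such that $D(g_n\mu_H,\mu)\ll(\log n)^{-c}$, while for every $y\in Hx$ we have $\lambda_N^y\to0$ along a set of upper density $1$.
\end{theorem}

In particular, under the hypotheses of~\cite[Theorem 1.3]{Kh} one cannot even obtain convergence along a set of positive lower density.

\subsubsection{\textbf{Existence of Separated Sequences}}
A sequence is separated whenever the norms $\norm{\Ad(g_n)|_{\operatorname{Lie}(H)}}$ grow geometrically, by~\eqref{speeds} below. Far less is needed when $H$ is \emph{symmetric}, by which we mean the identity component of the fixed group of an involution. Call $(g_n)$ \emph{uniformly discrete} if $\inf_{m\ne n}d(g_m,g_n)>0$.

\begin{theorem}\label{thm:sym}
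Let $H$ be symmetric, let $Hx$ have finite volume, and let $\nu=\mu_H$. There are $c,C>0$ such that the following hold.
\begin{enumerate}
\item If $(g_n)$ is separated and $d(g_n,H)\ge C\log\log n$ for large $n$, then $\lambda_N^y\to\mu$ for almost every $y$.
\item If $H$ has compact center, every uniformly discrete sequence tending to infinity in $G/H$ is separated.
\item Let $(g_n)$ be uniformly discrete. Suppose that $H$ is a maximal compact subgroup, or that $H$ has compact center and the $g_n$ lie in a one-parameter $\Ad$-unipotent subgroup not contained in $H$. Then $D(\lambda_N^y,\mu)\ll_yN^{-c}$ for almost every $y$.
\end{enumerate}
\end{theorem}

Thus, for a maximal compact subgroup $K$, every $x$ and every uniformly discrete sequence, $g_nkx$ equidistributes for almost every $k\in K$. This is an analogue of Weyl's theorem~\cite{We} that $t_n\theta$ is equidistributed modulo $1$ for almost every $\theta$ when the $t_n$ are distinct integers. For the horocycle flow it reads as follows.

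\begin{corollary}\label{cor}
Let $\Gamma$ be any lattice in $G=SL(2,\R)$, and let
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad k_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\]
For every $x\in X$ there is $c>0$ such that, for every real sequence with $\inf_{m\ne n}|t_m-t_n|>0$ and almost every $\theta$,
\[
D\Big(\frac1N\sum_{n=1}^N\delta_{u_{t_n}k_\theta x},\,\mu\Big)\ll_\theta N^{-c}.
\]
If $|t_n|$ grows at most polynomially, the set of $\theta$ for which $u_{t_n}k_\theta x$ fails to equidistribute has Hausdorff dimension less than $1$.
\end{corollary}

Corollary 1.5 of~\cite{Kh} treats $t_n=e^{cn}$, without a rate, and along a subsequence unless $X$ is compact. Corollary~\ref{cor} includes the primes and all polynomial times. The conjectures of Margulis and Shah for these times concern every non-periodic point, and we do not prove them; see~\cite{Ve,FKR,KR} for progress. Bourgain's theorem~\cite{Bou} applies to $\mu$-almost every point, and Katz~\cite{Ka} bounds the dimension of the exceptional subset of $X$. Neither rules out that a given circle is entirely exceptional.

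The difficulty is that $g_m$ and $g_n$ may expand $Hx$ at comparable rates. Estimating their correlation is then a joint equidistribution problem in $X\times X$, as in~\cite{BM}. Polynomial rates in such problems are known for certain arithmetic lattices~\cite{LMW,LMY}. We avoid estimating these correlations over the whole orbit. By the pigeonhole principle, many translates follow one another closely near any given $y$. They rarely do so for long. Hence at some scale many of them have just drifted apart, and at that scale mixing on $X$ makes them almost orthogonal. A covering argument adds up these local gains. The use of slow drift comes from Ratner~\cite{Ra}, and the estimate for long shadowing is modeled on~\cite{DM,KM2}.

Theorem~\ref{thm:soft} is proved in \S\ref{sec:soft}. In \S\ref{sec:local} we study one translate, and in \S\ref{sec:shadow} a pair of translates. Theorem~\ref{thm:main} is proved in \S\ref{sec:main}, Theorem~\ref{thm:sym} and Corollary~\ref{cor} in \S\ref{sec:sym}, and Theorem~\ref{thm:sharp} in the appendix.

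\section{An Analogue of the Mean Ergodic Theorem}\label{sec:soft}

The argument of this section rests on the extremality of ergodic measures, a familiar device; compare~\cite{GKL}. We will use several times that
\begin{equation}\label{slow}
|\lambda_N^y(f)-\lambda_{N'}^y(f)|\le2(1-N/N')\sup|f|\qquad(N\le N').
\end{equation}

\begin{lemma}\label{lem:A}
If $\lambda_N^y(f)\to\mu(f)$ in $\nu$-measure for all $f\in C_c(X)$, there is a set $A$ of upper density $1$ along which $\lambda_N^y\to\mu$ for almost every $y$.
\end{lemma}

\begin{proof}
Let $(f_i)$ be dense in the unit ball of $C_c(X)$, and put $\Delta_N(y)=\sum_{i\ge1}2^{-i}|\lambda_N^y(f_i)-\mu(f_i)|$. Then $\Delta_N\to0$ in measure. By~\eqref{slow}, for fixed $j$ and $\eta>0$, the maximum of $\Delta_{N'}$ over $N\le N'\le jN$ is within $\eta$ of a maximum over boundedly many $N'$. So it also tends to $0$ in measure. Choose $N_j\ge j$ so that for $N=N_j$ this maximum exceeds $1/j$ with probability at most $2^{-j}$. By the Borel--Cantelli lemma, $A=\N\cap\bigcup_j[N_j,jN_j]$ works.
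\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
Let $f\in C_c(X)$ with $|f|\le1$, and let $\eta>0$. By the mean ergodic theorem, some average $F=\frac1m\sum_{i=0}^{m-1}f\circ S^i$ satisfies $\mu(|F-\mu(f)|)<\eta$. Choose $\chi\in C_c(X)$ with $0\le\chi\le1$ and $\mu(\chi)>1-\eta$. Every measure $\lambda$ of mass at most $1$ satisfies
\[
|\lambda(F)-\mu(f)|\le\Phi(\lambda):=\lambda\big(\chi|F-\mu(f)|\big)+2(1-\lambda(\chi)).
\]
The function $\Phi$ is affine and weak-$*$ continuous.

If $\lambda$ is $S$-invariant, then $\lambda(F)=\lambda(f)$. If $T_n=S^n$, then $\lambda_N^y(F)-\lambda_N^y(f)\to0$. So under either hypothesis the positive part of $|\lambda_N^y(f)-\mu(f)|-\Phi(\lambda_N^y)$ tends to $0$ almost everywhere. Dominated convergence and~\eqref{mean} give
\[
\limsup_N\int|\lambda_N^y(f)-\mu(f)|\,d\nu\le\lim_N\int\Phi(\lambda_N^y)\,d\nu=\Phi(\mu)<3\eta.
\]
Let $\eta\to0$ and apply Lemma~\ref{lem:A}.
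\end{proof}

\section{Polynomial Growth and Local Equidistribution}\label{sec:local}

\subsection{Notation and Mixing}
Let $\mf g,\mf h$ be the Lie algebras of $G,H$. All right-invariant Riemannian metrics are equivalent, so we use the one defined by the Killing form and a Cartan involution. Let $\norm g$ be the operator norm of $\Ad(g)$. Then $\norm{g^{-1}}=\norm g\ge1$, and
\[
\log\norm g\ll d(g,e)\ll1+\log\norm g,\qquad d(gz,gz')\le\norm g\,d(z,z'),\qquad d(gz,g'z)\le d(g,g').
\]
Let $B(t)\subset X$ be the ball of radius $t$ about $x$. The letters $c,C$ denote positive constants that may change from line to line. Through \S\ref{sec:main} they depend only on $G,\Gamma,H$, unless we say otherwise. Implied constants may also depend on $x$, $\nu$, the separation data and the chart $\vp$ fixed below.

The restriction of $L^2_0(X)$ to each simple factor of $G$ has a spectral gap; see~\cite{KS}. Hence correlations of smooth functions decay like a power of $\norm g$, with Sobolev norms as constants; see~\cite[\S2.4]{KM1} and~\cite{BEG}. Smoothing at a scale that is a small power of $\norm g^{-1}$, we get $\kappa>0$ such that
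\begin{equation}\label{mix}
\Big|\int f_1(gz)f_2(z)\,d\mu(z)-\mu(f_1)\mu(f_2)\Big|\ll\norm g^{-\kappa}\norm{f_1}_\Lip\norm{f_2}_\Lip .
\end{equation}

\begin{lemma}\label{lem:net}
\textup{(a)} Let $\mu'$ be the invariant probability measure on a finite volume orbit $H'x$ of a closed connected subgroup, for example $\mu'=\mu$. Then $\mu'(X\setminus B(t))\ll e^{-ct}$, where $c$ depends on $\mu'$.

\textup{(b)} For $0<\eta<1$ there are $O(\eta^{-C})$ functions $\psi_i$ with $\norm{\psi_i}_\Lip\le2/\eta$ such that every probability measure $\lambda$ satisfies
\[
D(\lambda,\mu)\ll\eta+\sum_i|\lambda(\psi_i)-\mu(\psi_i)|.
\]
\end{lemma}

\begin{proof}
(a) For a lattice $\Lambda$ in any Lie group $H'$, the space $L^2_0(H'/\Lambda)$ has no almost invariant vectors~\cite{BC}. So some compactly supported probability measure on $H'$ has an averaging operator $\Pi$ of norm $\varrho<1$ on $L_0^2(\mu')$. The function $\Pi^n1_{B(1)}$ vanishes outside $B(1+Cn)$. Pairing it with the indicator of the complement gives $\mu'(B(1))\,\mu'(X\setminus B(1+Cn))\le\varrho^n$.

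(b) By (a), a ball $B$ of radius $C\log(1/\eta)$ has $\mu(X\setminus B)\ll\eta$. Volume in $G$ grows at most exponentially, so $B$ is covered by $O(\eta^{-C})$ balls of radius $\eta$, with centers $y_i$. Let $\chi_i=\min(1,\max(0,2-d(\cdot,y_i)/\eta))$ and $\psi_i=\max_{j\le i}\chi_j-\max_{j<i}\chi_j$, with $\psi_1=\chi_1$. Then $\psi_i\ge0$ and $\sum\psi_i\le1$, with equality on $B$. If $\norm f_\Lip\le1$, then
\[
\Big|f-\sum_i f(y_i)\psi_i\Big|\le2\eta+1-\sum_i\psi_i.
\]
Integrating against $\lambda$ and $\mu$ gives the claim.
\end{proof}

\subsection{Admissible Maps}
We may assume $p=\dim H\ge1$, since otherwise $\e_N\gg1$. Let $Q_0=[0,1)^p$. Fix an analytic diffeomorphism $\vp$ from a neighborhood of $[0,1]^p$ onto an open subset of $H$, such that the image of Lebesgue measure on $Q_0$ under $s\mapsto\vp(s)x$ is at most a constant multiple of $\nu$. The measure $\nu$ is absolutely continuous with respect to a countable sum of such images. So it suffices to prove Theorem~\ref{thm:main} in each chart, with $\delta$ independent of the chart.

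A \emph{cube} is a half-open axis-parallel cube $Q\subseteq Q_0$. Its side is $\ell(Q)$, its volume is $|Q|$, and $\avg_Q$ denotes the average over it. Call $b:Q_0\to G$ \emph{admissible} if
\[
b(s)=g\vp(s)g'\qquad\text{or}\qquad b(s)=g\vp(s)g'\vp(s)^{-1}g''
\]
for some $g,g',g''\in G$. Put $\norm b_Q=\sup_{s\in Q}\norm{b(s)}$. Estimates of the following kind are standard; compare~\cite[\S3]{KM2}.

\begin{lemma}\label{lem:poly}
There are $q\in\N$ and $\alpha\in(0,1)$, independent of $\vp$, such that for all admissible $b$, all cubes $Q'\subseteq Q$ and all $0<\eta\le1$:
\begin{enumerate}
\item[(a)] $\norm b_Q\ll(\ell(Q)/\ell(Q'))^q\norm b_{Q'}$;
\item[(b)] $d(b(s),b(s'))\ll\norm b_Q^2\,|s-s'|/\ell(Q)$ for $s,s'\in Q$;
\item[(c)] $|\{s\in Q:\norm{b(s)}\le\eta\norm b_Q\}|\ll\eta^\alpha|Q|$, and $\avg_{s\in Q}\norm{b(s)}^{-\kappa}\ll\norm b_Q^{-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
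Let $\mc V$ be spanned by the matrix coefficients of $H$ acting on $\mf g$ and, by conjugation, on $\operatorname{End}(\mf g)$. This is a finite dimensional, translation invariant space of analytic functions on $H$. Each entry of $\Ad b$ is $v\circ\vp$ for some $v\in\mc V$; we write $v$ for both functions. Choose $q\ge1$ so that no nonzero $v\in\mc V$ has vanishing $q$-jet at $e$. The same then holds at every point of $H$.

Fix a norm on $\mc V$. Let $r=\ell(Q)$, and let $\pi$ be the Taylor polynomial of $v$ of degree $q$ at a point of $Q$. By compactness the Taylor coefficients have norm $\asymp\norm v$, so $\sup_Q|\pi|\gg r^q\norm v$. Therefore
\begin{equation}\label{taylor}
\sup_Q|v-\pi|+r\sup_Q|\nabla(v-\pi)|\ll r^{q+1}\norm v\ll r\sup_Q|\pi|.
\end{equation}
Thus $\sup_Q|v|\asymp\sup_Q|\pi|$ for small $r$. For the remaining $r$ both sides are $\asymp\norm v$. Part (a) and the bound $\sup_Q|\nabla v|\ll r^{-1}\sup_Q|v|$ now follow from their versions for polynomials, on expanding at a point of $Q'$. The gradient bound gives (b), because $\operatorname{ad}(\partial b\,b^{-1})=(\partial\Ad b)(\Ad b)^{-1}$.

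A nonzero polynomial of degree at most $q$ satisfies $|\pi|\le\eta\sup_Q|\pi|$ on a proportion $O(\eta^{1/q})$ of any cube $Q$~\cite{BrG}. Let $v\neq0$, and divide $Q$ into cubes $P$ of side $\asymp\eta^{1/(2q)}r$. Let $\pi$ now be a Taylor polynomial at a point of $P$. As in (a), $\sup_Q|v|\ll\eta^{-1/2}\sup_P|v|$. By~\eqref{taylor}, at points of $P$ where $|v|\le\eta\sup_Q|v|$ we have $|\pi|\ll\eta^{1/(2q)}\sup_P|\pi|$. These points form a proportion $O(\eta^{1/(2q^2)})$ of $P$. Applying this to the largest entry of $\Ad b$ gives the first claim in (c). For the second, take $\eta=\norm b_Q^{-1/2}$, use $\norm{b(s)}\ge1$, and decrease $\alpha$.
\end{proof}

For $g\in G$, put $z_g(s)=g\vp(s)x$. The \emph{speed} of $g$ is the number $L(g)\in2^{\Z}$ with
\[
L(g)\le\norm{\Ad(g)|_{\mf h}}<2L(g).
\]
The differential of $b(s)=g\vp(s)g'$ has norm $\asymp L(g)$ at every point. In particular $z_g$ is $O(L(g))$-Lipschitz. For such $b$, and $T=\ell(Q)L(g)$, we have
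\begin{equation}\label{growth}
T^{1/2}\ll\norm b_Q\ll(1+T)^q\inf_{s\in Q}\norm{b(s)}.
\end{equation}
The lower bound follows from Lemma~\ref{lem:poly}(b). The upper bound follows from Lemma~\ref{lem:poly}(a), since $\norm{b(s)}$ varies by a bounded factor on cubes of side at most $1/L(g)$.

\subsection{Equidistribution of Small Pieces}
For a cube $P$, let $\nu_{g,P}$ be the image under $z_g$ of normalized Lebesgue measure on $P$. For a power of two $r\le1$, put
\[
e_{g,r}(s)=D(\nu_{g,P},\mu),\qquad\text{where $P\ni s$ is the dyadic cube of side $r$.}
\]
The next lemma uses the extra averaging device of~\cite{Ve}.

\begin{lemma}\label{lem:local}
There is $\beta\in(0,1)$, depending only on $G,\Gamma,H$, such that if $R\ge1$, $D(g\nu,\mu)\le1/R$ and $rL(g)\ge R$, then $\int_{Q_0}e_{g,r}\ll R^{-\beta}$.
\end{lemma}

\begin{proof}
We may assume that $R$ is large. Put $T=R^{1/(2q)}$, $r'=T/L(g)\le rR^{-1/2}$, $P_0=[0,r')^p$ and $h_t=\vp(t)\vp(0)^{-1}$. Given $\psi$ with $\mu(\psi)=0$ and $\norm\psi_\Lip\le1$, let
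\[
\Psi(z)=\avg_{t\in P_0}\,\psi(gh_tg^{-1}z).
\]
By~\eqref{growth}, $\norm\Psi_\Lip\ll T^q=R^{1/2}$. By~\eqref{mix}, Lemma~\ref{lem:poly}(c) and~\eqref{growth},
\[
\mu(\Psi^2)\ll\avg_{t'\in P_0}\avg_{t\in P_0}\norm{g\vp(t)\vp(t')^{-1}g^{-1}}^{-\kappa}\ll T^{-\alpha/2}.
\]
Hence $\int_{Q_0}|\Psi\circ z_g|\ll(g\nu)(|\Psi|)\ll T^{-\alpha/4}+R^{-1/2}$.

For $t\in P_0$, the map $s\mapsto\vp^{-1}(h_t\vp(s))$ is within $O(r')$ of the identity in the $C^1$ norm. So on a cube of side $r$ the averages of $\psi\circ z_g$ and $\Psi\circ z_g$ differ by $O(r'/r)$. Summing over the dyadic cubes $P$ of side $r$ gives $\sum_P|P|\,|\nu_{g,P}(\psi)|\ll R^{-c}$. By Lemma~\ref{lem:net}(b), $\int e_{g,r}\ll\eta+\eta^{-C}R^{-c}$. Take $\eta$ to be a small power of $1/R$.
\end{proof}

\section{Shadowing and Decay of Correlations}\label{sec:shadow}

For $g,g'\in G$ and $\gamma\in\Gamma_x$, the admissible map
\[
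b_\gamma(s)=g'\vp(s)\gamma\vp(s)^{-1}g^{-1}
\]
satisfies $z_{g'}(s)=b_\gamma(s)z_g(s)$. We measure how far the two translates drift apart over a cube $Q$ by
\[
\Theta_Q(g,g')=\min_{\gamma\in\Gamma_x}\norm{b_\gamma}_Q .
\]
This is symmetric in $g,g'$, and $\Theta_Q(g,g)=1$. By multiplying the maps $b_\gamma$, and by Lemma~\ref{lem:poly}(a),
\begin{equation}\label{theta}
\Theta_Q(g,g'')\le\Theta_Q(g,g')\,\Theta_Q(g',g''),\qquad\Theta_Q\ll(\ell(Q)/\ell(Q'))^q\,\Theta_{Q'}\quad(Q'\subseteq Q).
\end{equation}
Differentiating $g'\vp\gamma=b_\gamma\, g\vp$ and using Lemma~\ref{lem:poly}(b) also gives
\begin{equation}\label{speeds}
L(g')\ll\Theta_{Q_0}(g,g')^2\,(1+L(g)).
\end{equation}

\subsection{Counting Translates}

\begin{lemma}\label{lem:count}
\textup{(a)} Let $Q$ be a cube and $T\ge2$. The set of $g$ with $\ell(Q)L(g)\le T$ and $z_g(Q)\cap B(\log T)\ne\emptyset$ can be divided into $O(T^C)$ classes, within each of which $\Theta_Q\le2$.

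\textup{(b)} If $(g_n)$ is separated, then $\#\{m:\Theta_{Q_0}(g_n,g_m)\le W\}\ll W^C$ for all $n$ and all $W\ge1$.
\end{lemma}

\begin{proof}
(a) For each such $g$, choose $\gamma\in\Gamma_x$ so that $\tilde z_g(s)=g\vp(s)\gamma$ is within $\log T$ of $e$ at some point of $Q$. By~\eqref{growth}, $\norm{\tilde z_g}_Q\le V$ for some $V\ll T^C$ independent of $g$. The functions $\Ad\tilde z_g$ thus lie in a ball of radius $V$, for the supremum norm on $Q$, in a space of fixed finite dimension. Cover this ball by $O(V^C)$ sets of diameter at most $1/V$. If $g,g'$ fall in the same set, then $\Theta_Q(g,g')\le\norm{\tilde z_{g'}\tilde z_g^{-1}}_Q\le2$.

(b) Enlarge $\Omega$ so that it is connected and contains $\vp(Q_0)$. For each $m$ counted, choose a minimizing $\gamma_m$ and put $b_m(h)=g_mh\gamma_mh^{-1}g_n^{-1}$. All norms on $\mc V$ are equivalent, so $\norm{b_m(h)}\ll W$ on $\Omega$. Fix a small $\eta>0$. As in (a), the indices fall into $O_\eta(W^C)$ classes such that $\Ad(b_mb_{m_0}^{-1})$ is within $\eta$ of the identity on $\Omega$, where $m_0$ is a fixed member of the class of $m$.

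The map $\Ad$ is a finite covering of its image, and $\Omega$ is connected. So for $\eta$ small enough, $b_mb_{m_0}^{-1}$ stays within $\rho/3$ of one central element $\zeta_m$ throughout $\Omega$. If $m,m'$ are in the same class and $\zeta_m=\zeta_{m'}$, right invariance gives $d(g_mh\gamma_m\gamma_{m'}^{-1},g_{m'}h)\le2\rho/3$ on $\Omega$. Hence each class has at most $n_0|Z(G)|$ members.
\end{proof}

\subsection{Long Shadowing is Rare}

\begin{lemma}\label{lem:rare}
Let $1\le M<W$, and let $r\le1\le R$ be powers of two. Suppose that
\[
D(g\nu,\mu)\le1/R,\qquad rL(g)\ge R^2,\qquad\Theta_{Q_0}(g,g')\ge W.
\]
Then the dyadic cubes $P$ of side $r$ with $\Theta_P(g,g')\le M$ have total volume
\[
O\big((M/W)^\alpha+W^4R^{-\beta}\big).
\]
\end{lemma}

\begin{proof}
For each such $P$ choose $\gamma_P$ with $\norm{b_{\gamma_P}}_P\le M$. Let $P^+$ be the smallest dyadic cube containing $P$ with $\norm{b_{\gamma_P}}_{P^+}\ge W$. It exists by hypothesis and differs from $P$. By minimality and Lemma~\ref{lem:poly}(a), $\norm{b_{\gamma_P}}_{P^+}\ll W$. Choose $P_1,P_2,\dots$ so that the $P_i^+$ list the maximal cubes among the $P^+$ without repetition. These cubes are disjoint. Write $\gamma_i=\gamma_{P_i}$.

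Each $P$ lies in one $P_i^+$. If $\gamma_i^{-1}\gamma_P$ is central, then $\norm{b_{\gamma_i}(s)}\le M$ on $P$. By Lemma~\ref{lem:poly}(c) on each $P_i^+$, these cubes $P$ have total volume $O((M/W)^\alpha)$.

Suppose instead that $\gamma_i^{-1}\gamma_P$ is not central. Then
\[
\tau(s)=b_{\gamma_i}(s)^{-1}b_{\gamma_P}(s)=g\vp(s)\gamma_i^{-1}\gamma_P\vp(s)^{-1}g^{-1}
\]
is admissible and noncentral, it fixes $z_g(s)$, and $\norm\tau_P\ll W^2$. We claim that every dyadic cube $P'\subseteq P$ of side $r/R$ satisfies
\begin{equation}\label{closing}
1\ll W^4/R+W^2D(\nu_{g,P'},\mu).
\end{equation}
Integrating~\eqref{closing} over these cubes $P$ and using Lemma~\ref{lem:local} bounds their total volume by $O(W^4R^{-\beta})$, as required.

If $z_g(P')$ misses $B(1)$, then $D(\nu_{g,P'},\mu)\gg1$ and the claim holds. Otherwise choose $s_0\in P'$ with $z_g(s_0)\in B(1)$. Then $\tau_0=\tau(s_0)$ lies in the set
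\[
\Sigma=\{a\gamma a^{-1}:d(a,e)\le1,\ \gamma\in\Gamma_x\setminus Z(G)\},
\]
which is closed and disjoint from $Z(G)$. The function $a\mapsto\int\min(1,d(az,z))\,d\mu(z)$ is continuous on $G$. It is positive off $Z(G)$, because the kernel of the action on $X$ is discrete and normal, hence central. By~\eqref{mix} it is bounded away from $0$ outside a compact set. It is therefore bounded away from $0$ on $\Sigma$.

Thus $\psi(z)=\min(1,d(\tau_0z,z))$ has $\mu(\psi)\gg1$ and $\norm\psi_\Lip\ll W^2$. On the other hand, Lemma~\ref{lem:poly}(b) gives $\psi(z_g(s))\le d(\tau_0,\tau(s))\ll W^4/R$ for $s\in P'$. This proves~\eqref{closing}.
\end{proof}

\subsection{Local Decay of Correlations}

\begin{lemma}\label{lem:corr}
Let $\mu(f)=0$ and $\norm f_\Lip\le1$, and put $F_g=f\circ z_g$. Let $R\ge1$ be a power of two, and let $Q$ be a dyadic cube with $\ell(Q)L(g)\ge R^2$. Put $r=R/L(g)$.
\begin{enumerate}
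\item[(a)] If $L(g')\le L(g)/R^2$, then $\big|\int_QF_gF_{g'}\big|\ll|Q|/R+\int_Qe_{g,r}$.
\item[(b)] For any $g'$, with $\Theta=\Theta_Q(g,g')$,
\[
\Big|\int_QF_gF_{g'}\Big|\ll\big(\Theta^{-\alpha}+\Theta^2/R\big)|Q|+\Theta\int_Qe_{g,r}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $Q$ into dyadic cubes $P$ of side $r\le\ell(Q)/R$. In case (a), $F_{g'}$ varies by $O(1/R)$ on $P$, and $|\avg_PF_g|\le D(\nu_{g,P},\mu)$. Sum over $P$.

For (b), write $z_{g'}=bz_g$ with $b$ admissible and $\norm b_Q=\Theta$. Let $s_0\in P$. By Lemma~\ref{lem:poly}(b), $d(b(s),b(s_0))\ll\Theta^2/R$ on $P$. The function $\psi(z)=f(z)f(b(s_0)z)$ has $\norm\psi_\Lip\le2\Theta$, and $|\mu(\psi)|\ll\norm{b(s_0)}^{-\kappa}$ by~\eqref{mix}. Hence
\[
|\avg_PF_gF_{g'}|\ll\Theta^2/R+\norm{b(s_0)}^{-\kappa}+\Theta\,D(\nu_{g,P},\mu).
\]
Integrate over $s_0\in P$, sum over $P$, and apply Lemma~\ref{lem:poly}(c).
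\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The theorem follows from the next estimate.

\begin{proposition}\label{prop}
There is $\delta=\delta(G,\Gamma,H)\in(0,1)$ such that, for every separated sequence,
\[
\int_{Q_0}D\big(\lambda_N^{\vp(s)x},\mu\big)\,ds\ll\e_N^\delta .
\]
\end{proposition}

\subsection{Law of Large Numbers}
We first deduce Theorem~\ref{thm:main}. Part (1) follows from the proposition and Lemma~\ref{lem:A}.

For (2), note that $\e_N\le2\e_{2^j}$ when $2^{j-1}<N\le2^j$. So for each $i\in\N$ the series $\sum\e_N^\delta$ converges along $N=\lceil(1+1/i)^j\rceil$, $j\ge1$. Hence $\lambda_N^y\to\mu$ almost everywhere along each of these sequences. Use~\eqref{slow} and let $i\to\infty$.

For (3), put $a=c\delta$ and $N_j=\lceil j^{3/a}\rceil$. The set of $s$ with $D(\lambda_{N_j}^{\vp(s)x},\mu)>1/j$ has measure $O(j^{-2})$. Since $1-N_j/N_{j+1}\ll1/j\asymp N_j^{-a/3}$, the Borel--Cantelli lemma and~\eqref{slow} finish the proof.

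\subsection{Proof of Proposition~\ref{prop}}
Let $\mu(f)=0$ and $\norm f_\Lip\le1$. We write $z_n,F_n,L_n,\Theta_Q(n,m)$ for the objects attached to $g_n$ and $g_m$. By Lemma~\ref{lem:net}(b) it suffices to prove
\begin{equation}\label{goal}
\int_{Q_0}\Big|\sum_{n=1}^NF_n\Big|\ll N\e_N^c .
\end{equation}

We choose constants, depending only on $G,\Gamma,H$, in the following order.
\begin{itemize}
\item $C_0$ satisfies $\mu(X\setminus B(C_0\log t))\ll1/t$ for $t\geq2$, as Lemma~\ref{lem:net}(a) allows.
\item $j_0$ is an integer with $\beta j_0\ge2q+7$.
\item $C_1=C(2j_0+C_0)+4$, with $C$ as in Lemma~\ref{lem:count}(a).
\item $w$ satisfies $\alpha(w-1)\ge C_1+2$.
\item $j_1>2j_0$ is an even integer with $\beta j_1/2\ge4w+C_1+2$.
\item $E$ is large in terms of all of these.
\end{itemize}
Let $M$ be the largest power of two with $M^{2E}\le1/\e_N$. We may assume that $M$ is large, since otherwise~\eqref{goal} is trivial. Note that $N\ge M^{2E}$. Put
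\[
R=M^{j_0},\qquad k=\lfloor M^{1/j_1}\rfloor,\qquad B=B(C_0\log M).
\]

\medskip\noindent\textit{Step 1: discarding indices.}
At most $NM^{-E}$ indices $n\le N$ have $D(g_n\nu,\mu)>M^{-E}$. For the others, testing against a Lipschitz cutoff gives
\begin{equation}\label{cusp}
|\{s:z_n(s)\notin B\}|\ll1/M,
\end{equation}
so $z_n(Q_0)$ meets $B$. By both parts of Lemma~\ref{lem:count}, with $Q=Q_0$ and $W=2$, only $O(M^{C(j_1+C_0)})$ of them have $L_n<M^{j_1}$. So all but $O(N/M)$ indices belong to
\[
\mc N=\{n\le N:D(g_n\nu,\mu)\le M^{-E},\ L_n\ge M^{j_1}\}.
\]

\medskip\noindent\textit{Step 2: exceptional pairs.}
For $n\in\mc N$ and $s\in Q_0$, let $P\ni s$ be the dyadic cube of side $M^{j_1}/L_n$, and put
\[
Y_n(s)=\#\{m\le N:\Theta_P(n,m)\le M\}.
\]
By Lemma~\ref{lem:count}(b), only $O(M^{Cw})$ indices $m$ have $\Theta_{Q_0}(n,m)<M^w$. To the others apply Lemma~\ref{lem:rare}, with $W=M^w$ and with $M^{j_1/2}$ in place of $R$. This gives
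\[
\int_{Q_0}Y_n\ll M^{Cw}+NM^{-C_1-2}\ll NM^{-C_1-2}.
\]
Call $(s,n)\in Q_0\times\mc N$ \emph{exceptional} if $z_n(s)\notin B$ or $Y_n(s)>NM^{-C_1-1}$. Give $Q_0\times\mc N$ the product of Lebesgue and counting measure. By~\eqref{cusp} and Markov's inequality, the exceptional pairs have measure $O(N/M)$.

\medskip\noindent\textit{Step 3: selecting blocks.}
A \emph{block} is a set $Q\times I$, where $Q$ is a dyadic cube, $I\subseteq\mc N$ has $k$ elements, and one of the following holds:
\begin{enumerate}
\item[(i)] $Q=Q_0$, and the speeds of any two members of $I$ differ by a factor of at least $R^2$;
\item[(ii)] all members of $I$ have the same speed $L$, with $\ell(Q)L\ge R^2$, and
\[
M<\Theta_Q(n,m)\le M^{q+3}\qquad\text{for all distinct }n,m\in I.
\]
\end{enumerate}
There are finitely many blocks. Go through them in order of decreasing $\ell(Q)$, and keep each one that is disjoint from those already kept. Let $\mc B$ be the resulting family. Let $J(s)$ be the set of $n\in\mc N$ such that $(s,n)$ is neither exceptional nor covered by $\mc B$. Every block $Q\times I$ meets some $Q'\times I'\in\mc B$ with $Q'\supseteq Q$. Consequently,
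\begin{equation}\label{maximal}
\text{there is no block $Q\times I$ with $s\in Q$ and $I\subseteq J(s)$.}
\end{equation}

\medskip\noindent\textit{Step 4: the blocks cover almost everything.}
We claim that $\#J(s)<N/M$ for every $s$. Suppose not. By~\eqref{maximal} for blocks of type (i), the speeds of the members of $J(s)$ take $O(k\log M)$ values, hence at most $M^2$ values. So at least $NM^{-3}$ members share a speed $L$.

For $2j_0\le j\le j_1$, let $Q^j\ni s$ be the dyadic cube of side $M^j/L$. Apply Lemma~\ref{lem:count}(a) to $Q^{2j_0}$ with $T=M^{2j_0+C_0}$. We obtain $J'\subseteq J(s)$ with $\#J'\ge NM^{-C_1}$, whose members have speed $L$ and satisfy $\Theta_{Q^{2j_0}}(n,m)\le2$. Put
\[
V_j=\max_{n\in J'}\#\{m\in J':\Theta_{Q^j}(n,m)\le M\}.
\]
Then $V_{2j_0}\ge NM^{-C_1}$. Also $V_{j_1}\le NM^{-C_1-1}$, since no $(s,n)$ with $n\in J'$ is exceptional. Hence $V_j\ge kV_{j+1}$ for some $j$ with $2j_0\le j<j_1$.

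Let $n$ attain the maximum defining $V_j$. Among the $V_j$ indices counted there, choose members one at a time, each time deleting all indices whose $\Theta_{Q^{j+1}}$-value with the chosen one is at most $M$. Each choice deletes at most $V_{j+1}$ indices. So we obtain a set $I$ of $k$ indices with $\Theta_{Q^{j+1}}(m,m')>M$ for distinct $m,m'\in I$. By~\eqref{theta},
\[
\Theta_{Q^{j+1}}(m,m')\ll M^q\,\Theta_{Q^j}(m,n)\,\Theta_{Q^j}(n,m')\le M^{q+2}.
\]
As $M$ is large, $Q^{j+1}\times I$ is a block of type (ii). This contradicts~\eqref{maximal} and proves the claim.

\medskip\noindent\textit{Step 5: cancellation on blocks.}
By Steps 1, 2 and 4,
\[
\int_{Q_0}\Big|\sum_{n=1}^NF_n\Big|\le\sum_{Q\times I\in\mc B}\int_Q\Big|\sum_{n\in I}F_n\Big|+O(N/M).
\]
For $n\in\mc N$ put $e_n=e_{g_n,R/L_n}$, so that $\int e_n\ll R^{-\beta}$ by Lemma~\ref{lem:local}. Apply Lemma~\ref{lem:corr}(a) to blocks of type (i) and Lemma~\ref{lem:corr}(b) to blocks of type (ii). Since $M^{2q+6}/R\le1/M$, in both cases
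\[
\frac1k\int_Q\Big|\sum_{n\in I}F_n\Big|^2\ll k|Q|\big(k^{-1}+M^{-\alpha}\big)+M^{q+3}\sum_{n\in I}\int_Qe_n .
\]
The blocks in $\mc B$ are disjoint. So $\sum_{\mc B}k|Q|\le N$, and the last terms add up to $O(M^{q+3}NR^{-\beta})=O(N/M)$. By the Cauchy--Schwarz inequality,
\[
\sum_{\mc B}\int_Q\Big|\sum_{n\in I}F_n\Big|\le\Big(\sum_{\mc B}k|Q|\Big)^{1/2}\Big(\sum_{\mc B}\frac1k\int_Q\Big|\sum_{n\in I}F_n\Big|^2\Big)^{1/2}\ll N\big(k^{-1}+M^{-\alpha}\big)^{1/2}.
\]
Both $k$ and $M$ are comparable to fixed positive powers of $1/\e_N$, so~\eqref{goal} follows.\qed

\section{Symmetric Groups and Separated Sequences}\label{sec:sym}

From here on, $c$ and $C$ may also depend on the orbit $Hx$.

\subsection{Equidistribution of Translates}
The next lemma is the usual thickening argument of Margulis; compare~\cite{EM,KM1,BO}. We prove it in the form needed here.

\begin{lemma}\label{lem:thick}
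Let $H$ be closed and connected, let $Hx$ have finite volume, and let $\mf b$ be a subspace with $\mf g=\mf b+\mf h$. If $\norm{\Ad(g)|_{\mf b}}\le1$, then $D(g\mu_H,\mu)\ll\norm g^{-c}$.
\end{lemma}

\begin{proof}
Shrink $\mf b$ so that the sum is direct. Let $\chi$ be the law of $\exp(v)\exp(w)$, where $v\in\mf b$ and $w\in\mf h$ are independent and have smooth bump densities at a small scale $\eta$. Since $\mu_H$ is $H$-invariant and $\Ad(g)$ does not expand $\mf b$, we have $D(g\mu_H,g(\chi*\mu_H))\ll\eta$.

The injectivity radius of $X$ at $ax$ is $\gg\norm a^{-1}$. So by Lemma~\ref{lem:net}(a), for $y$ outside a set of $\mu_H$-measure $O(\eta^c)$, the measure $\chi*\delta_y$ has a density of Lipschitz norm $O(\eta^{-\dim G-1})$. By~\eqref{mix},
\[
D(g\mu_H,\mu)\ll\eta+\eta^c+\eta^{-\dim G-1}\norm g^{-\kappa}.
\]
Take $\eta$ to be a small power of $\norm g^{-1}$.
\end{proof}

Now let $H$ be symmetric, with involution $\sigma$. We use the structure theory in~\cite[\S7.1]{Sch}. Choose the Cartan involution $\vartheta$ to commute with $\sigma$, and let $K$ be its fixed group. Let $\mf g=\mf h\oplus\mf q=\mf k\oplus\mf p$ be the eigenspace decompositions of $\sigma$ and $\vartheta$. If $\mf a$ is maximal abelian in $\mf p\cap\mf q$, then $G=K\exp(\mf a)H$.

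For $a\in\exp\mf a$, let $\mf b$ be the sum of the eigenspaces of the symmetric operator $\Ad(a)$ with eigenvalue at most $1$. Only finitely many subspaces $\mf b$ arise. If $v$ is an eigenvector with eigenvalue greater than $1$, then $\sigma v\in\mf b$ and $v+\sigma v\in\mf h$. So $\mf g=\mf b+\mf h$, and Lemma~\ref{lem:thick} gives
\begin{equation}\label{rate}
D(g\mu_H,\mu)\ll\norm a^{-c}\qquad\text{for }g=kah\in K\exp(\mf a)H.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sym}}
Write $g_n=k_na_nh_n$. Since $d(g_n,H)\ll1+\log\norm{a_n}$, part (1) follows from~\eqref{rate} and Theorem~\ref{thm:main}(2).

We turn to (2). By~\eqref{rate}, $g_n\mu_H\to\mu$. Hence there are a compact set $\Omega_0\subset H$ and a ball $B\subset X$ such that $g_n\Omega_0x$ meets $B$ for every $n$. Choose $\rho\le1$ so that no nontrivial element within $2\rho$ of $e$ fixes a point of $B$. Choose a finite set $F\subset H\cap\Gamma_x$, containing $e$, such that $\Ad(F)$ and $\Ad(H\cap\Gamma_x)$ have the same linear span. Put $K_H=K\cap H$ and $\Omega=\Omega_0F\cup K_H$.

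Suppose that $\gamma\in\Gamma_x$ and that
\[
b(h)=g_mh\gamma h^{-1}g_n^{-1}
\]
is within $\rho$ of $e$ for all $h\in\Omega$. We will show that $\gamma$ lies in a finite set independent of $m$ and $n$. Since $d(g_m,g_n\gamma^{-1})\le\rho$, uniform discreteness then leaves boundedly many $m$ for each $n$, which proves (2).

Choose $h\in\Omega_0$ with $g_nhx\in B$. For $\xi\in F$, the element
\[
b(h)^{-1}b(h\xi)=g_nh\,(\gamma^{-1}\xi\gamma\xi^{-1})\,h^{-1}g_n^{-1}
\]
fixes $g_nhx$ and is within $2\rho$ of $e$, so it is trivial. Thus $\Ad(\gamma)$ commutes with $\Ad(H\cap\Gamma_x)$. By the Borel density theorem~\cite[\S4.7]{Mo}, the Zariski closure of a lattice in a closed linear group contains every element of that group that is diagonalizable with positive eigenvalues. Hence $\gamma$ centralizes $\mf h_{\mf p}=\mf h\cap\mf p$.

Write $\gamma=k\exp(w)$ with $k\in K$ and $w\in\mf p$. Then $\exp(2w)=\vartheta(\gamma)^{-1}\gamma$ centralizes $\mf h_{\mf p}$. So $w$ commutes with $\mf h_{\mf p}$, and, applying $\sigma$, so do its components in $\mf h$ and $\mf q$. Let $w'\in\mf h_{\mf p}$ be the first component. Then $[w',\mf h\cap\mf k]$ lies in $\mf h_{\mf p}$ and is orthogonal to $\mf h_{\mf p}$ for the Killing form, so it vanishes. Thus $w'$ is central in $\mf h$, and $w'=0$ because $H$ has compact center. We conclude that
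\[
w\in\mf q_0:=\{v\in\mf q:[v,\mf h_{\mf p}]=0\}.
\]

The space $\mf q_0$ is stable under $\vartheta$ and $\operatorname{ad}\mf h$. So $\mf q=\mf q_0\oplus\mf q_1$, where $\mf q_1$ is its orthogonal complement for the Killing form. The bracket $[\mf q_0,\mf q_1]$ lies in $\mf h$ and is orthogonal to $\mf h$, so it vanishes. It follows that $\mf g_0=\mf q_0+[\mf q_0,\mf q_0]$ is an ideal of $\mf g$, stable under $\sigma$ and $\vartheta$ and centralized by $\mf h_{\mf p}$. In particular $\mf g_0\cap\mf h_{\mf p}=0$, and so $\mf g_0\cap\mf p\subseteq\mf q$.

The group $G$ acts by isometries on the Riemannian symmetric space of $\mf g_0$, and $K$ fixes the base point $o$. The only point fixed by $K_H$ is $o$. Indeed, if $K_H$ fixes $v\in\mf g_0\cap\mf p$, then $[v,\mf h]=0$. So $[v,\mf q]\subseteq\mf h$ is orthogonal to $\mf h$ and vanishes, and hence $v=0$. Therefore the invariant probability measure on any $K_H$-orbit has barycenter $o$.

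The bound on $b(l^{-1})$ gives
\[
\operatorname{dist}(\gamma\,lg_n^{-1}o,\ lg_m^{-1}o)\ll1\qquad\text{for all }l\in K_H.
\]
In a complete $\mathrm{CAT}(0)$ space, the distance between the barycenters of two random points is at most their expected distance~\cite[Theorem 6.3]{St}. Taking $l$ Haar distributed, we get $\norm w\ll\operatorname{dist}(\gamma o,o)\ll1$. So $\gamma$ lies in a fixed compact subset of the discrete group $\Gamma_x$, and (2) is proved.

For (3), we claim that $\#\{n:\norm{a_n}\le T\}\ll T^C$. If $H$ is compact, then $\norm{a_n}\asymp\norm{g_n}$, and the claim follows from uniform discreteness by comparing volumes. Suppose that $g_n=u_{t_n}$, where $u_t=\exp(tv)$ is $\Ad$-unipotent and $v\notin\mf h$. The polynomial $\Ad(u_t\sigma(u_t)^{-1})$ is not constant, since $v\ne\sigma v$. Therefore
\[
\norm{a_n}^2=\norm{g_n\sigma(g_n)^{-1}}\gg|t_n|,
\]
and the claim follows because $\inf_{m\neq n}|t_m-t_n|>0$.

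By the claim, $g_n\to\infty$ in $G/H$, so $(g_n)$ is separated by (2). By~\eqref{rate}, $\e_N\ll T^C/N+T^{-c}$ for every $T\ge1$. Hence $\e_N$ decays like a power of $N$, and Theorem~\ref{thm:main}(3) applies.\qed

\subsection{Proof of Corollary~\ref{cor}}
The first statement is Theorem~\ref{thm:sym}(3) for $H=SO(2)$. For the second we use a classical covering argument; compare~\cite{ET}. Put $\Delta_N(\theta)=D(\lambda_N^{k_\theta x},\mu)$. Finitely many charts cover $H$, so Proposition~\ref{prop} gives $\int\Delta_N\ll N^{-2c}$ for some $c>0$. By the growth assumption, $\Delta_N$ is $N^a$-Lipschitz for some $a>0$ and all large $N$.

Divide the circle into equal arcs of length $r\asymp N^{-a-c}$, with $r\le N^{-a-c}$. If an arc meets $\{\Delta_N>2N^{-c}\}$, then $\Delta_N>N^{-c}$ on all of it. So there are $O(N^{-c}/r)=O(r^{-a/(a+c)})$ such arcs. Along $N=\lceil(1+1/i)^j\rceil$, $j\ge1$, the upper limit of the sets $\{\Delta_N>2N^{-c}\}$ therefore has Hausdorff dimension at most $a/(a+c)$. By~\eqref{slow}, the union of these upper limits over $i\in\N$ contains every exceptional $\theta$.\qed

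\appendix

\section{Necessity of a Rate}

We prove Theorem~\ref{thm:sharp}. Identify $g\Gamma$ with the lattice $g\Z[i]^2\subset\mathbb C^2$. Put
\[
m_\theta=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix},\quad a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\quad u_w=\begin{pmatrix}1&w\\0&1\end{pmatrix},\quad\zeta=e^{i\pi/6}.
\]
By ergodicity we can fix $x$ with $\{a_tx:t\in\R\}$ dense in $X$.

\subsection{Closed Horospheres}
For $\xi\in\mathbb C^\times$, let $Y_\xi$ be the set of points $g\Gamma$ such that $g$ has first column $(\xi,0)$. It is a compact orbit of $\{u_w:w\in\mathbb C\}$. We identify it with $\mathbb C/\Z[i]$ so that $u_w$ acts as translation by $w/\xi^2$. Let $\omega_\xi$ be its Haar probability measure. Lemma~\ref{lem:thick}, applied to $Y_1$ with $\mf b$ the lower triangular subalgebra, gives $D(\omega_\xi,\mu)\ll|\xi|^{-c}$, where we may take $c<1$. Hence
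\begin{equation}\label{omega}
D(\omega^\ell,\mu)\ll\ell^{-c},\qquad\text{where }\omega^\ell=\frac1{2\pi}\int_0^{2\pi}\omega_{\zeta\ell\sin\theta}\,d\theta .
\end{equation}

Let $r\ne0$ be real. The flow $u_{it}$ on $Y_{\zeta r}$ has direction $e^{i\pi/6}$, of irrational slope, so it is uniquely ergodic. For a nonzero integer $n$, the element $u_n$ acts on $Y_{\zeta r}$ by a translation with real part $n/(2r^2)$. This lies in $\frac12+\Z$ for some $r=r(n)\in[1,2]$. By compactness there is $\rho>0$, independent of $n$, such that
\begin{equation}\label{move}
d(u_ny,y)\ge2\rho\qquad\text{for all }y\in Y_{\zeta r(n)}.
\end{equation}

\begin{lemma}\label{lem:string}
Let $\ell\ge2$, $\theta_0\in\R$ and $J\in\N$. For every sufficiently large $T$ there is $t\in\R$ such that the points $y_j(\theta)=u_{T+j}a_tm_\theta x$, $1\le j\le J$, satisfy:
\begin{enumerate}
\item[(a)] for uniformly distributed $\theta$, the law of $y_j(\theta)$ is at $D$-distance less than $1/\ell$ from $\omega^\ell$;
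\item[(b)] $\sup_\theta d(y_j(\theta),y_{j'}(\theta))>\rho$ for $j\ne j'$;
\item[(c)] if $|\theta-\theta_0|\le\ell^{-2}$, then $y_j(\theta)$ contains a nonzero vector shorter than $2/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $y_j(\theta)=u_{T+j}m_\theta z$ with $z=a_tx$. For fixed $T$ the three conditions are open in $z$. So it suffices to verify them for one $z\in X$, which may depend on $T$. Take $z=g\Gamma$, where $g$ has first column
\[
v=\frac{\zeta\ell}{2i}\big(e^{-i\theta_0},\,-e^{i\theta_0}/T\big).
\]
Then
\[
u_{T+j}m_\theta v=(\xi(\theta),0)+O(\ell J/T),\qquad\xi(\theta)=\zeta\ell\sin(\theta-\theta_0).
\]
This gives (c) for large $T$. It also shows that $d(y_j(\theta),Y_{\xi(\theta)})\to0$ as $T\to\infty$, locally uniformly where $\xi(\theta)\ne0$. Since $y_{j'}=u_{j'-j}y_j$ and $\ell\ge2$, condition (b) follows from~\eqref{move}.

For (a), consider the laws of $(\theta,y_j(\theta))$ as $T\to\infty$. They are tight. Any limit has uniform first marginal and is carried by $\{(\theta,y):y\in Y_{\xi(\theta)}\}$. For real $s$ we have $u_{T+j}m_{s/T}u_{-T-j}\to u_{-2is}$, so the limit is invariant under $u_{i\R}$ acting on the second coordinate. By unique ergodicity, its conditional measures are the $\omega_{\xi(\theta)}$. Hence the law of $y_j(\theta)$ tends to $\omega^\ell$.
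\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
List the pairs $(\ell,\theta_0)$, with $\ell\ge2$ an integer and $\theta_0\in\ell^{-2}\Z\cap[0,2\pi]$, in order of increasing $\ell$. The $k$-th pair has $\ell\gg k^{1/3}$. Apply Lemma~\ref{lem:string} to it with $J=k!$, and form the string $u_{T+1}a_t,\dots,u_{T+J}a_t$. Let $(g_n)$ be the concatenation of these strings.

Members of one string are separated by (b). The speed of $u_{T+j}a_t$ is $\asymp T+j$. So by~\eqref{speeds}, members of different strings are separated if $T$ is taken large enough at each stage.

We have $g_{n+1}=u_1g_n$ outside a set of $n$ of density zero. Hence every limit point of $\lambda_N^y$ is $u_1$-invariant, and $(g_n)$ is a Ratner sequence. If $g_n$ belongs to the $k$-th string, then $\log n\ll k^2$. So (a) and~\eqref{omega} give $D(g_n\mu_H,\mu)\ll(\log n)^{-c/6}$.

Finally, let $y=m_\theta x$ with $\theta\in[0,2\pi]$. For infinitely many $k$, the $k$-th pair satisfies $|\theta-\theta_0|\le\ell^{-2}$. For such $k$ and $k!/\sqrt k\le N\le k!$, all but a proportion $2/\sqrt k$ of the first $N$ terms belong to the $k$-th string. By (c) and Mahler's compactness criterion, $\lambda_N^y\to0$ along the union of these intervals. This union has upper density $1$.\qed

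\begin{thebibliography}{LMW}

\bibitem[BC]{BC} B. Bekka and Y. de Cornulier. A spectral gap property for subgroups of finite covolume in Lie groups. \emph{Colloq. Math.} \textbf{118} (2010), 175--182.

\bibitem[BO]{BO} Y. Benoist and H. Oh. Effective equidistribution of $S$-integral points on symmetric varieties. \emph{Ann. Inst. Fourier} \textbf{62} (2012), 1889--1942.

\bibitem[BEG]{BEG} M. Bj\"orklund, M. Einsiedler and A. Gorodnik. Quantitative multiple mixing. \emph{J. Eur. Math. Soc.} \textbf{22} (2020), 1475--1529.

\bibitem[BG]{BG} M. Bj\"orklund and A. Gorodnik. Effective multiple equidistribution of translated measures. arXiv:2105.05468.

\bibitem[BM]{BM} V. Blomer and Ph. Michel. The unipotent mixing conjecture. \emph{J. Anal. Math.} \textbf{151} (2023), 25--57.

\bibitem[Bou]{Bou} J. Bourgain. Pointwise ergodic theorems for arithmetic sets. \emph{Publ. Math. IH\'ES} \textbf{69} (1989), 5--41.

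\bibitem[BrG]{BrG} Yu. Brudnyi and M. Ganzburg. On an extremal problem for polynomials in $n$ variables. \emph{Math. USSR Izv.} \textbf{7} (1973), 345--356.

\bibitem[CE]{CE} J. Chaika and A. Eskin. Every flat surface is Birkhoff and Oseledets generic in almost every direction. \emph{J. Mod. Dyn.} \textbf{9} (2015), 1--23.

\bibitem[DM]{DM} S. G. Dani and G. A. Margulis. Limit distributions of orbits of unipotent flows and values of quadratic forms. \emph{Adv. Soviet Math.} \textbf{16} (1993), 91--137.

\bibitem[ET]{ET} P. Erd\H os and S. J. Taylor. On the set of points of convergence of a lacunary trigonometric series and the equidistribution properties of related sequences. \emph{Proc. London Math. Soc.} \textbf{7} (1957), 598--615.

\bibitem[EM]{EM} A. Eskin and C. McMullen. Mixing, counting, and equidistribution in Lie groups. \emph{Duke Math. J.} \textbf{71} (1993), 181--209.

\bibitem[FKR]{FKR} G. Forni, A. Kanigowski and M. Radziwi\l\l. Horocycle flows at product of two primes. arXiv:2409.16687.

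\bibitem[GKL]{GKL} A. Gomilko, D. Kwietniak and M. Lema\'nczyk. Sarnak's conjecture implies the Chowla conjecture along a subsequence. In \emph{Lecture Notes in Math.} \textbf{2213}, Springer, 2018.

\bibitem[KR]{KR} A. Kanigowski and M. Radziwi\l\l. Density of orbits of horocycle flows at sub-quadratic polynomial times. arXiv:2510.21964.

\bibitem[Ka]{Ka} A. Katz. On mixing and sparse ergodic theorems. arXiv:1612.01146.

\bibitem[KS]{KS} D. Kelmer and P. Sarnak. Strong spectral gaps for compact quotients of products of $PSL(2,\R)$. \emph{J. Eur. Math. Soc.} \textbf{11} (2009), 283--313.

\bibitem[Kh]{Kh} O. Khalil. Pointwise equidistribution and translates of measures on homogeneous spaces. arXiv:1703.07224.

\bibitem[KiM]{KiM} T. Kim and R. Mor. Large deviations and applications in homogeneous dynamics. arXiv:2610.32814.

\bibitem[KM1]{KM1} D. Kleinbock and G. A. Margulis. Bounded orbits of nonquasiunipotent flows on homogeneous spaces. \emph{Amer. Math. Soc. Transl.} \textbf{171} (1996), 141--172.

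\bibitem[KM2]{KM2} D. Kleinbock and G. A. Margulis. Flows on homogeneous spaces and Diophantine approximation on manifolds. \emph{Ann. of Math.} \textbf{148} (1998), 339--360.

\bibitem[KSW]{KSW} D. Kleinbock, R. Shi and B. Weiss. Pointwise equidistribution with an error rate and with respect to unbounded functions. \emph{Math. Ann.} \textbf{367} (2017), 857--879.

\bibitem[LMW]{LMW} E. Lindenstrauss, A. Mohammadi and Z. Wang. Effective equidistribution for some one parameter unipotent flows. arXiv:2211.11099.

\bibitem[LMY]{LMY} E. Lindenstrauss, A. Mohammadi and L. Yang. Polynomially effective equidistribution for unipotent orbits in products of $SL_2$ factors. arXiv:2601.09983.

\bibitem[Mo]{Mo} D. W. Morris. \emph{Ratner's Theorems on Unipotent Flows}. University of Chicago Press, 2005.

\bibitem[Ou]{Ou} Z. Ouaggag. Effective rational approximation on spheres. arXiv:2206.08924.

\bibitem[Ra]{Ra} M. Ratner. Horocycle flows, joinings and rigidity of products. \emph{Ann. of Math.} \textbf{118} (1983), 277--313.

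\bibitem[Sch]{Sch} H. Schlichtkrull. \emph{Hyperfunctions and Harmonic Analysis on Symmetric Spaces}. Birkh\"auser, 1984.

\bibitem[SY]{SY} N. A. Shah and P. Yang. Birkhoff genericity on affine subspaces in horospheres. arXiv:2606.08199.

\bibitem[Shi]{Shi} R. Shi. Pointwise equidistribution for one parameter diagonalizable group action on homogeneous space. arXiv:1405.2067.

\bibitem[SW]{SW} O. Solan and A. Wieser. Birkhoff generic points on curves in horospheres. 2025.

\bibitem[St]{St} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemp. Math.} \textbf{338} (2003), 357--390.

\bibitem[Ve]{Ve} A. Venkatesh. Sparse equidistribution problems, period bounds and subconvexity. \emph{Ann. of Math.} \textbf{172} (2010), 989--1094.

\bibitem[We]{We} H. Weyl. \"Uber die Gleichverteilung von Zahlen mod. Eins. \emph{Math. Ann.} \textbf{77} (1916), 313--352.

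\end{thebibliography}

\end{document}
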